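\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\newcommand{\Gh}{\widehat{G}}

\title[Recurrence, equidistribution, and $1/\pi$]{Recurrence, equidistribution, and the constant $1/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If every translate of $S\subseteq\mathbb Z$ is a set of optimal recurrence, then $\liminf_{n\in S}|\hat\sigma(n)|\leq 1/\pi$ for every continuous probability measure $\sigma$ on the circle, and $1/\pi$ is the best possible constant. We prove this and find the corresponding constant for every countably infinite abelian group. In each such group we also construct a set all of whose translates are sets of strong recurrence, while no translate with $0$ removed is a set of optimal recurrence. This answers two questions of Griesmer in all these groups, and sharpens or extends results of Bergelson and Downarowicz (on IP sets and weak mixing) and of Farhangi (on exponents of recurrence).
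\end{abstract}

\maketitle

\section{Motivation}

Let $G$ be a countably infinite abelian group. Griesmer \cite{GriesmerRRPD,GriesmerSingle} arranged the following properties of a set $S\subseteq G$ into a hierarchy. The terms are defined in Section \ref{secResults}.
\begin{enumerate}
\item[(R1)] $S$ is equidistributed.
\item[(R2)] All translates of $S$ are sets of optimal recurrence.
\item[(R3)] All translates of $S$ are sets of strong recurrence.
\item[(R4)] All translates of $S$ are sets of recurrence.
\end{enumerate}
Each property implies the next. The main theorem of \cite{GriesmerRRPD} shows that (R4) is strictly weaker than (R3) in $\mathbb Z$. The other two steps are posed as questions there, and again for arbitrary $G$ in \cite[Section 2.2]{GriesmerSingle}.

\begin{question}\label{qTwoOne} Is every set satisfying (R2) equidistributed? \end{question}
\begin{question}\label{qThreeTwo} Must a set satisfying (R3) satisfy (R2)? \end{question}

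Both answers are negative in every $G$ (Corollary \ref{corAnswers}). For $G=\mathbb Z$, the negative answer to Question \ref{qTwoOne} can already be read off from an example of Bergelson and Downarowicz \cite{BD}; see Section \ref{secLiterature}.

Our main concern is the size of the gaps. Along an equidistributed set, the Fourier transform of every continuous measure comes arbitrarily close to $0$. Along the set constructed in \cite{GriesmerRRPD}, the transform of some continuous probability measure tends to $1$. This suggests a way to measure the properties in between.

\begin{question}\label{qConstant}
How large can the Fourier transform of a continuous probability measure remain on a set satisfying (R2)? On a set satisfying (R3)?
\end{question}

Theorems \ref{thmOptimal} and \ref{thmStrong} lead to the exact answer, stated in Corollary \ref{corScale}. For (R2) it depends on the group: it is $1/\pi$ in $\mathbb Z$, and $1/2$ in $\bigoplus_{\mathbb N}\mathbb Z/2\mathbb Z$.

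\section{Recurrence and equidistribution}\label{secResults}

Throughout, $G$ is a countably infinite abelian group and $\Gh$ is its compact dual, written multiplicatively. A \emph{system} $(X,\mu,T)$ is a measure preserving action $(T^g)_{g\in G}$ on a probability space. Subsets of measure spaces are assumed measurable.

For $g\in G$ define $e_g$ on $\Gh$ by $e_g(\chi)=\chi(g)$. A complex Borel measure $\tau$ on $\Gh$ has Fourier transform $\hat\tau(g)=\int e_g\,d\tau$ and total variation norm $\|\tau\|$. It is \emph{continuous} if it has no atoms. When $S\subseteq G$ is infinite, $\lim_{g\in S}$, $\liminf_{g\in S}$ and $\limsup_{g\in S}$ are taken as $g$ leaves every finite subset of $S$.

\subsection{Definitions} We call $S\subseteq G$
\begin{enumerate}
\item[$\bullet$] a \emph{set of recurrence} if $\sup_{g\in S}\mu(D\cap T^gD)>0$,
\item[$\bullet$] a \emph{set of strong recurrence} if $\limsup_{g\in S}\mu(D\cap T^gD)>0$,
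\item[$\bullet$] a \emph{set of $s$-nice recurrence} if $\limsup_{g\in S}\mu(D\cap T^gD)\geq\mu(D)^s$,
\item[$\bullet$] a \emph{set of optimal recurrence} if $\sup_{g\in S}\mu(D\cap T^gD)\geq\mu(D)^2$,
\end{enumerate}
where each inequality is required for all systems and all $D$ with $\mu(D)>0$. In the second and third definitions $S$ must be infinite. The last definition is that of \cite{GriesmerSingle}, and holds trivially when $0\in S$.

The set $S$ is \emph{equidistributed} if it has finite subsets $S_j$ such that $|S_j|^{-1}\sum_{g\in S_j}\chi(g)\to0$ for every character $\chi\neq1$.

By an \emph{IP set} we mean the set of nonempty finite sums of an infinite sequence whose finite subset sums are all distinct. IP sets are sets of optimal recurrence. Indeed, if $y_1,\dots,y_N$ are the first partial sums, then $y_j-y_i$ lies in the IP set for $i<j$, and the Cauchy--Schwarz inequality applied to $\sum_i1_{T^{y_i}D}$ gives $\mu(D\cap T^{y_j-y_i}D)\geq\mu(D)^2-\frac1{N-1}$ for some $i<j$.

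\subsection{Results} Let $p(G)$ be the least prime $p$ for which $G/pG$ is infinite, and let $p(G)=\infty$ if there is no such prime. Put $\kappa(G)=\kappa_{p(G)}$, where
\[
\kappa_2=\frac12,\qquad \kappa_p=\frac1{2p\sin(\pi/2p)}\quad(p\text{ odd}),\qquad \kappa_\infty=\frac1\pi .
\]
These numbers decrease as $p$ increases, and $\kappa_3=1/3$. In particular $\kappa(\mathbb Z^d)=\kappa(\mathbb Q)=1/\pi$.

\begin{theorem}\label{thmOptimal}
\begin{enumerate}
\item[(a)] If all translates of $S\subseteq G$ are sets of optimal recurrence, then every continuous complex measure $\tau$ on $\Gh$ satisfies
\[
\liminf_{g\in S}|\hat\tau(g)|\leq\kappa(G)\|\tau\|.
\]
\item[(b)] There is a continuous probability measure $\sigma$ on $\Gh$ such that for all $c<\kappa(G)$, each translate of $\{g:|\hat\sigma(g)|>c\}$ contains an IP set.
\end{enumerate}
\end{theorem}

Thus the constant in (a) cannot be lowered even under the stronger hypothesis that all translates contain IP sets. By \cite{FK}, that hypothesis also gives multiple recurrence along every translate.

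For strong recurrence there is no bound below $1$.

\begin{theorem}\label{thmStrong}
Let $0<r<1$. There are a set $S\subseteq G$ and a number $s<\infty$ such that:
\begin{enumerate}
\item[(a)] $S+m$ is a set of $s$-nice recurrence for every $m\in G$;
\item[(b)] $(S+m)\setminus\{0\}$ is a set of optimal recurrence for no $m\in G$;
\item[(c)] $\lim_{g\in S}|\hat\rho(g)|=r$ for some continuous probability measure $\rho$.
\end{enumerate}
If $G$ has unbounded exponent, we may take $s=2/(1-r)$ and arrange that no translate of $S$ is a set of $t$-nice recurrence for any $t<s$.
\end{theorem}

So for each $s>2$ there is a set of integers whose translates all have recurrence exponent exactly $s$.

\begin{corollary}\label{corAnswers}
In every countably infinite abelian group, \textup{(R3)} does not imply \textup{(R2)}, and \textup{(R2)} does not imply \textup{(R1)}.
\end{corollary}

\begin{corollary}\label{corScale}
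Let $\beta_i$ be the supremum of $\liminf_{g\in S}|\hat\sigma(g)|$ over sets $S\subseteq G$ satisfying \textup{(R$i$)} and continuous probability measures $\sigma$. Then
\[
\beta_1=0,\qquad\beta_2=\kappa(G),\qquad\beta_3=1,
\]
and the last supremum is not attained.
\end{corollary}

Part (a) of Theorem \ref{thmOptimal} turns a hypothesis about the returns of one set into a conclusion about two sets.

\begin{corollary}\label{corTwoSets}
If $S$ satisfies \textup{(R2)} and $C,D$ are subsets of a weak mixing system, with measures $a$ and $b$, then
\[
\liminf_{g\in S}|\mu(C\cap T^gD)-ab|\leq\kappa(G)\sqrt{a(1-a)b(1-b)}.
\]
\end{corollary}

\subsection{Popular differences} For $A\subseteq\mathbb Z$, let $d^*(A)$ be its upper Banach density and let $P_c(A)=\{n:d^*(A\cap(A-n))>c\}$. In \cite{GriesmerRRPD} it is shown that $P_c(A)$ need not contain a translate of $B-B$ for any dense set $B$. When $c$ is fixed, we can replace $B-B$ by a set of popular differences of $B$.

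\begin{corollary}\label{corPopular}
Let $0<c<1/4$. There is a set $A\subseteq\mathbb Z$ with $d^*(A)>\frac12-c$ such that $(n_0+P_{c'}(B))\setminus P_c(A)$ is infinite whenever $n_0\in\mathbb Z$, $B\subseteq\mathbb Z$ and $0\leq c'<d^*(B)^{1/c^2}$.
\end{corollary}

\subsection{Outline of the article} Section \ref{secFourier} derives both theorems from three propositions. The corollaries are proved in Section \ref{secCorollaries}, and Section \ref{secLiterature} compares our results with earlier work. Section \ref{secReverse} supplies the inequality behind Proposition \ref{propStrong}. Sections \ref{secProofStrong}--\ref{secPhases} prove the three propositions.

\section{Fourier transforms of measures, proofs of the theorems}\label{secFourier}

Write $\Lambda_q$ for the group of $q^{\text{th}}$ roots of unity and $\Lambda_\infty$ for the unit circle, each with normalized Haar measure $d\zeta$. Let $\gamma(z)=\max(\re z,0)$. For $p$ prime or $p=\infty$,
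\begin{equation}\label{eqKappa}
\kappa_p=\max_{|w|=1}\int_{\Lambda_p}\gamma(w\zeta)\,d\zeta .
\end{equation}
For $p=\infty$ this is the mean of the positive part of the cosine. For finite $p$ the right side is $1/p$ times the largest modulus of a sum of consecutive roots. That equals $\max_l\frac{\sin(\pi l/p)}{p\sin(\pi/p)}$, and the maximum occurs at $l=\lfloor p/2\rfloor$.

We use two standard facts. The first is Wiener's lemma: if $\tau$ is a continuous complex measure, the averages of $|\hat\tau|^2$ along any F{\o}lner sequence tend to $0$.

The second is the Gaussian construction \cite[Chapter 3]{Glasner}. For each probability measure $\rho$ on $\Gh$ there is a system carrying a real centered Gaussian process $Y_g=Y_0\circ T^{-g}$ with $\int Y_gY_h\,d\mu=\re\hat\rho(g-h)$. The system is weak mixing if $\rho$ is continuous. The set $D=\{Y_0>0\}$ has measure $1/2$, and
\begin{equation}\label{eqArcsine}
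\mu(D\cap T^gD)=\frac14+\frac1{2\pi}\arcsin\re\hat\rho(g).
\end{equation}

\subsection{The upper bound} The next proposition describes optimal recurrence in spectral terms. It is proved in Section \ref{secProofPositive}.

\begin{proposition}\label{propPositive}
Let $R\subseteq G$ be a set of optimal recurrence, let $\rho_1,\dots,\rho_k$ be probability measures on $\Gh$, and let $\varepsilon>0$. Then there is a $g\in R$ such that each $\hat\rho_j(g)$ is within $\varepsilon$ of the real interval $[0,1]$.
\end{proposition}

The arithmetic of $G$ enters through the following statement, proved in Section \ref{secPhases}.

\begin{proposition}\label{propPhases}
Let $\sigma$ be a continuous probability measure on $\Gh$, let $u:\Gh\to\Lambda_\infty$ be measurable, and let $\varepsilon>0$. For infinitely many $m\in G$,
\[
\max_{|w|=1}\int\gamma(wue_m)\,d\sigma\leq\kappa(G)+\varepsilon .
\]
\end{proposition}

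\begin{proof}[Proof of Theorem \ref{thmOptimal} (a)]
We may assume $d\tau=u\,d\sigma$, where $\sigma$ is a continuous probability measure and $|u|=1$. Fix $\varepsilon>0$ and a finite set $F\subseteq G$. We will find an element of $S\setminus F$ at which $|\hat\tau|\leq\kappa(G)+4\varepsilon$.

Take $m\notin F$ as in Proposition \ref{propPhases} and put $v=ue_m$. Up to a $\sigma$-null set, partition $\Gh$ into sets $P_1,\dots,P_k$ of positive measure such that $|v-v_j|\leq\varepsilon$ on $P_j$, for constants $v_j\in\Lambda_\infty$. Let $\rho_j$ be the normalized restriction of $\sigma$ to $P_j$. For each $x\in F$ choose a character $\chi_x$ with $\chi_x(x-m)\neq1$.

Apply Proposition \ref{propPositive} to $S-m$, using the measures $\rho_j$ together with the point masses at the $\chi_x$. Take the tolerance smaller than $\varepsilon$ and smaller than the distance from each $\chi_x(x-m)$ to $[0,1]$. We obtain $g$ with $m+g\in S\setminus F$, and numbers $t_j\in[0,1]$ with $|\hat\rho_j(g)-t_j|\leq\varepsilon$. Let $t=\sum_jt_j1_{P_j}$. Consecutive terms in the list
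\[
\int ve_g\,d\sigma,\qquad\sum_jv_j\sigma(P_j)\hat\rho_j(g),\qquad\sum_jv_j\sigma(P_j)t_j,\qquad\int vt\,d\sigma
\]
differ by at most $\varepsilon$, and the first term is $\hat\tau(m+g)$. Since $0\leq t\leq1$,
\[
\Bigl|\int vt\,d\sigma\Bigr|=\max_{|w|=1}\int t\re(wv)\,d\sigma\leq\max_{|w|=1}\int\gamma(wv)\,d\sigma\leq\kappa(G)+\varepsilon.\qedhere
\]
\end{proof}

\subsection{Kronecker measures} Let $H=\Lambda_p$, with $p$ prime or $p=\infty$. Call a continuous probability measure $\sigma$ on $\Gh$ an \emph{$H$-Kronecker measure} if each $e_g$ takes values in $H$ almost everywhere, and every measurable function $\Gh\to H$ lies in the $L^1(\sigma)$ closure of $\{e_g:g\in G\}$.

\begin{lemma}\label{lemKronecker}
If $G$ has unbounded exponent, there is a $\Lambda_\infty$-Kronecker measure. If $G/pG$ is infinite, there is a $\Lambda_p$-Kronecker measure. In particular, a $\Lambda_{p(G)}$-Kronecker measure always exists.
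\end{lemma}

\begin{proof}
In the first case $\Gh$ contains a Cantor set $K$ on which every continuous unimodular function is a uniform limit of functions $e_g$ \cite[Sections 2.5 and 5.2]{Rudin}. Take any continuous probability measure on $K$, and approximate measurable unimodular functions by locally constant ones.

In the second case let $\Omega=\{0,1\}^{\mathbb N}$. Both $G/pG$ and $C(\Omega,\Lambda_p)$ are vector spaces of countably infinite dimension over $\mathbb Z/p\mathbb Z$, so there is a surjective homomorphism $\phi:G\to C(\Omega,\Lambda_p)$. Sending $x\in\Omega$ to the character $g\mapsto\phi(g)(x)$ embeds $\Omega$ continuously in $\Gh$. The image of the coin tossing measure has the required property.

Finally, a group of bounded exponent is a direct sum of cyclic groups of bounded order. If it is infinite, then $p(G)<\infty$.
\end{proof}

Given a finite partition of $\Gh$ and a probability measure $\lambda$ on $H$, a \emph{random step function with law $\lambda$} is a function $\xi$ whose values on the cells are independent constants with distribution $\lambda$. Suppose that $\lambda$ has mean $r$, that the cells $P_j$ have $\sigma$-measure at most $\eta$, and that $|u|\leq1$. Then $\int u\xi\,d\sigma$ has variance at most $\sum_j\sigma(P_j)^2\leq\eta$, so
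\begin{equation}\label{eqChebyshev}
\mathbb P\Bigl(\Bigl|\int u(\xi-r)\,d\sigma\Bigr|\geq\delta\Bigr)\leq\eta/\delta^2 .
\end{equation}
When $\sigma$ is continuous, such partitions exist for every $\eta>0$.

\begin{proof}[Proof of Theorem \ref{thmOptimal} (b)]
Let $H=\Lambda_{p(G)}$ and let $\sigma$ be an $H$-Kronecker measure. Fix $m\in G$ and $c<\kappa(G)$. We will find an IP set on which $|\hat\sigma(m+\cdot)|>c$.

Let $w_0$ attain the maximum in (\ref{eqKappa}). Since $e_m$ takes values in $H$, the average of $\int\gamma(\zeta w_0e_m)\,d\sigma$ over $\zeta\in H$ is $\kappa(G)$. Hence for some $w\in\Lambda_\infty$, the integral of $e_m$ over $\{\re(we_m)>0\}$ has modulus at least $\kappa(G)$. Shrinking this set slightly, we get a set $E$ with
\[
a:=\Bigl|\int_Ee_m\,d\sigma\Bigr|>c\quad\text{and}\quad\sigma(E^c)>0 .
\]
Fix $0<\delta<\min\{(a-c)/2,\sigma(E^c)\}$.

We choose $x_1,x_2,\dots$ recursively. Let $\Sigma$ be the set of subset sums of $x_1,\dots,x_{i-1}$, including $0$. We require
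\begin{gather}
\int_E|e_{x_i}-1|\,d\sigma<2^{-i}\delta,\label{eqOnE}\\
\Bigl|\int_{E^c}e_ye_{x_i}\,d\sigma\Bigr|<\delta\quad\text{for all }y\in(m+\Sigma)\cup(\Sigma-\Sigma).\label{eqOffE}
\end{gather}
To find $x_i$, take a random step function $\xi$ whose law is Haar measure on $H$, which has mean $0$. If the partition is fine enough, (\ref{eqChebyshev}) shows that some realization of $1_E+1_{E^c}\xi$ satisfies both conditions in place of $e_{x_i}$. This function takes values in $H$, so we can approximate it by a suitable $e_{x_i}$.

Since $\delta<\sigma(E^c)$, condition (\ref{eqOffE}) forces $x_i\notin\Sigma-\Sigma$. Thus all subset sums are distinct. If $x$ is a nonempty subset sum, then (\ref{eqOnE}) gives $\int_E|e_x-1|\,d\sigma<\delta$. Applying (\ref{eqOffE}) to the last summand of $x$ gives $|\int_{E^c}e_{m+x}\,d\sigma|<\delta$. Therefore $|\hat\sigma(m+x)|>a-2\delta>c$.
\end{proof}

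\subsection{Strong recurrence from finite sets} Let $\mathcal B$ be the closed unit ball of $L^2(\sigma)$ with the weak topology, which is metrizable. The following is proved in Section \ref{secProofStrong}.

\begin{proposition}\label{propStrong}
Let $\sigma$ be an $H$-Kronecker measure and $0<r<1$. There is an $s<\infty$, equal to $2/(1-r)$ when $H=\Lambda_\infty$, with the following property. Suppose $h:\Gh\to H$ is measurable, $W$ is a neighborhood of $rh$ in $\mathcal B$, and $0<\varepsilon<1$. Then there is a nonempty finite set $F\subseteq\{g:e_g\in W\}$ such that
\[
\max_{g\in F}\mu(D\cap T^gD)\geq\mu(D)^s-\varepsilon
\]
for all systems $(X,\mu,T)$ and all $D\subseteq X$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmStrong}]
Let $H=\Lambda_\infty$ if $G$ has unbounded exponent, and $H=\Lambda_{p(G)}$ otherwise. Fix an $H$-Kronecker measure $\sigma$ and let $s$ be as in Proposition \ref{propStrong}. Choose $\omega\in H$ with $\re\omega<0$, taking $\omega=-1$ if $H=\Lambda_\infty$. Partition $\Gh$ into sets $K_m$, $m\in G$, of positive measure. Let $\sigma_m$ be the normalized restriction of $\sigma$ to $K_m$, and define $f=\omega\overline{e_m}$ on $K_m$.

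Let $W_1\supseteq W_2\supseteq\cdots$ be a neighborhood base at $rf$ in $\mathcal B$, and enumerate $G$ as $m_1,m_2,\dots$. For $i\leq j$, let $F_{i,j}$ be given by Proposition \ref{propStrong} with $h=e_{m_i}f$, $W=e_{m_i}W_j$ and $\varepsilon=2^{-j}$. Put
\[
S=\bigcup_{i\leq j}(F_{i,j}-m_i).
\]
No $e_g$ equals $rf$, so for fixed $i$ each element of $G$ lies in only finitely many $F_{i,j}$. As $F_{i,j}\subseteq S+m_i$, part (a) follows.

For each $j$, all but finitely many $g\in S$ have $e_g\in W_j$. Thus $e_g\to rf$ weakly along $S$. Testing against $1_{K_m}e_m$ gives
\begin{equation}\label{eqLimit}
\lim_{g\in S+m}\hat\sigma_m(g)=r\omega\qquad(m\in G).
\end{equation}
The case $m=0$ is part (c).

For (b), let $R=(S+m)\setminus\{0\}$. By (\ref{eqLimit}), only finitely many $x\in R$ have $\re\hat\sigma_m(x)>\frac12r\re\omega$. For each of them choose a character $\chi_x$ with $\chi_x(x)\neq1$. For small $\varepsilon$, the conclusion of Proposition \ref{propPositive} fails for $\sigma_m$ and the point masses at the $\chi_x$. So $R$ is not a set of optimal recurrence.

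Finally suppose $H=\Lambda_\infty$. In the Gaussian system of $\sigma_m$, let $D_y=\{Y_0>y\}$ for $y>0$. The variance of $Y_0+Y_g$ tends to $2(1-r)$ along $S+m$, so
\[
\limsup_{g\in S+m}\mu(D_y\cap T^gD_y)\leq\limsup_{g\in S+m}\mu\{Y_0+Y_g>2y\}\leq e^{-y^2/(1-r)} .
\]
Since $\mu(D_y)=e^{-(1/2+o(1))y^2}$ as $y\to\infty$, the right side is eventually less than $\mu(D_y)^t$ whenever $t<2/(1-r)$.
\end{proof}

\section{Proofs of Corollaries}\label{secCorollaries}

\begin{lemma}\label{lemEnds}
Let $\sigma$ be a continuous probability measure on $\Gh$ and let $L=\liminf_{g\in S}|\hat\sigma(g)|$. If $S$ satisfies \textup{(R1)} then $L=0$. If $S$ satisfies \textup{(R3)} then $L<1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the image of $\sigma\times\sigma$ under $(\chi,\chi')\mapsto\chi\overline{\chi'}$. It is continuous, and $\hat\rho=|\hat\sigma|^2$.

Suppose the sets $S_j$ witness equidistribution, and let $a_j=|S_j|^{-1}\sum_{g\in S_j}e_g$. By dominated convergence $\int a_j\,d\rho\to0$, so the averages of $|\hat\sigma|^2$ over $S_j$ tend to $0$. Likewise the Haar integral of $|a_j|^2$, which is $1/|S_j|$, tends to $0$. Hence $L=0$.

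Now suppose $L=1$, so that $\hat\rho\to1$ along $S$. By Wiener's lemma there is an $m$ with $\hat\rho(m)<1$. In the Gaussian system of $\rho$, the set $D=\{Y_0>0>Y_m\}$ has positive measure, and
\[
\mu(D\cap T^{g+m}D)\leq\mu\{Y_m<0<Y_{g+m}\}.
\]
The right side tends to $0$ along $S$, because $Y_m$ and $Y_{g+m}$ have correlation $\hat\rho(g)$. So $S+m$ is not a set of strong recurrence.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corAnswers} and \ref{corScale}]
Theorem \ref{thmOptimal} gives $\beta_2=\kappa(G)$, and Theorem \ref{thmStrong} gives $\beta_3=1$. Lemma \ref{lemEnds} supplies the rest of Corollary \ref{corScale}. Corollary \ref{corAnswers} follows because $0<\kappa(G)<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corTwoSets}]
By the spectral theorem, $\mu(C\cap T^gD)-ab=\hat\tau(g)$ for a complex measure $\tau$ with $\|\tau\|\leq\|1_C-a\|_2\|1_D-b\|_2$. Weak mixing makes $\tau$ continuous, so Theorem \ref{thmOptimal} (a) applies.
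\end{proof}

\begin{proof}[Proof of Corollary \ref{corPopular}]
Take $S\subseteq\mathbb Z$ and $\sigma_0$ from the proof of Theorem \ref{thmStrong}, with $r=\cos\pi c$. Then $s=1/\sin^2(\pi c/2)\leq1/c^2$. In the Gaussian system of $\sigma_0$, let $D_0=\{Y_0>0\}$. By (\ref{eqArcsine}) and (\ref{eqLimit}), $\mu(D_0\cap T^nD_0)\to c/2$ along $S$.

We pass to a set of integers as in \cite{GriesmerRRPD}. The system is ergodic, so by the Jewett--Krieger theorem (see \cite{Glasner}) we may assume that $T$ is a uniquely ergodic homeomorphism of a totally disconnected compact metric space. Choose a clopen set $D$ with $\mu(D\triangle D_0)<c/8$ and any point $x$, and let $A=\{n:T^nx\in D\}$. Unique ergodicity gives $d^*(A)=\mu(D)>\frac12-c$ and $d^*(A\cap(A-n))=\mu(D\cap T^nD)$. Consequently $S\cap P_c(A)$ is finite.

Given $B$, Furstenberg's correspondence principle \cite{Furstenberg} provides a system $(X',\mu',T')$ and a set $E$ with $\mu'(E)=d^*(B)$ and $d^*(B\cap(B-n))\geq\mu'(E\cap T'^nE)$ for all $n$. Since $S-n_0$ is a set of $s$-nice recurrence and $c'<d^*(B)^s$, the set $S\cap(n_0+P_{c'}(B))$ is infinite. Only finitely many of its elements lie in $P_c(A)$.
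\end{proof}

\section{The hierarchy and earlier work}\label{secLiterature}

\subsection{Kronecker sets} Katznelson \cite{Katznelson} and Saeki \cite{Saeki} found Bohr dense sets on which the transform of a continuous measure is large. Griesmer \cite{GriesmerRRPD} used concentration of measure to obtain (R4) for such sets in $\mathbb Z$; see \cite{Ackelsberg} for other groups. He later showed that Bohr density does not imply (R4) \cite{GriesmerBohr}. Two devices in our proofs come from \cite{GriesmerRRPD}: approximating a group of step functions by characters, and reserving one piece of the measure for each translate. The second half of Lemma \ref{lemEnds} adapts his argument that rigidity obstructs strong recurrence.

\subsection{IP sets} Bergelson and Downarowicz \cite{BD} constructed a weak mixing $\mathbb Z$-system, sets $C,D$ and $\varepsilon>0$ such that no translate of
\[
\{n:\mu(C\cap T^nD)>\mu(C)\mu(D)-\varepsilon\}
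\]
meets every IP set. The complement of this set satisfies (R2), and the spectral theorem shows that it is not equidistributed. The idea of making characters tend to $1$ on part of a measure and weakly to $0$ on the remainder, which we use for Theorem \ref{thmOptimal} (b), should be credited to them. What Theorem \ref{thmOptimal} adds is the upper bound and the exact constant in every group.

\subsection{Recurrence without translates} Forrest \cite{Forrest} separated strong from optimal recurrence. Farhangi \cite{Farhangi}, strengthening results of Bourgain and of Mountakis, constructed for each $s>2$ a set of integers with recurrence exponent exactly $s$. Our proof that $s$ cannot be lowered is his Gaussian tail argument. Theorem \ref{thmStrong} controls all translates at once. For this we need an inequality for two different sets, which is Lemma \ref{lemReverse}.

Farhangi and Rodr\'iguez Mart\'in \cite{FRM} proved that sets of nice recurrence are nice van der Corput sets. They also proved that nice recurrence is partition regular, as did Chapman \cite{Chapman}. Proposition \ref{propPositive} is closely related to these results, and we regard it as a variant of them. We include a proof of the form we need.

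\subsection{What is not settled here} Our methods do not reach the quantitative problem behind this subject, of how much Bohr structure the difference set of a dense subset of $\{1,\dots,N\}$ must contain. In particular we do not narrow the gap between the bounds of Green \cite{Green} and Ruzsa \cite{Ruzsa} for progressions in sumsets. We also leave the following open.

\begin{question}
For $s>2$, what is the best constant in Theorem \ref{thmOptimal} (a) if all translates of $S\subseteq\mathbb Z$ are only assumed to be sets of $s$-nice recurrence? By our theorems it is at least $\max(1/\pi,1-2/s)$.
\end{question}

\section{Reverse hypercontractivity}\label{secReverse}

Inequalities of the following kind go back to Borell \cite{Borell}. Both cases of the lemma follow from the general theory in \cite{MOS}; we give direct proofs. Write $|A|$ for the normalized Haar measure of $A\subseteq H^n$.

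\begin{lemma}\label{lemReverse}
Let $H=\Lambda_p$, with $p$ prime or $p=\infty$, and let $0<r<1$. There are a probability measure $\lambda$ on $H$ with mean $r$ and a number $s\geq2$ such that for all $n$ and all $A,B\subseteq H^n$,
\[
\mathbb P(\psi\in A,\ \psi\xi\in B)\geq(|A||B|)^{s/2}.
\]
Here $\psi$ and $\xi$ are independent, $\psi$ is uniform on $H^n$, and $\xi$ has law $\lambda^{n}$. If $p=\infty$ we may take $s=2/(1-r)$.
\end{lemma}

\begin{proof}[Proof for $p=\infty$]
Identify $H^n$ with $(\mathbb R/2\pi\mathbb Z)^n$, let $P_t=e^{t\Delta}$, and define $t_0$ by $e^{-t_0}=r$. Let $\lambda$ be the heat kernel on the circle at time $t_0$. Its mean is $r$.

Write $\Ent(F)=\int F\log F-\int F\log\int F$. Weissler's logarithmic Sobolev inequality \cite{Weissler} says that
\[
\Ent(F^2)\leq2\int|\nabla F|^2
\]
for smooth positive $F$ on the circle. By tensorization \cite{Gross} it holds on $H^n$ with the same constant.

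We now follow Gross's differentiation argument. Let $f$ be smooth and positive, $u=P_tf$, and $q=q(t)=1-re^{2t}$, so that $q'=2(q-1)$. Put $\|u\|_q=(\int u^q)^{1/q}$, extended continuously to $q=0$. For $q\neq0$,
\[
\frac d{dt}\log\|u\|_q=\frac{q-1}{\int u^q}\Bigl(\frac2{q^2}\Ent(u^q)-\int u^{q-2}|\nabla u|^2\Bigr).
\]
The expression in parentheses is at most $0$, by the inequality with $F=u^{q/2}$. As $q<1$, the derivative is nonnegative. Hence $\|P_{t_0}f\|_{1-1/r}\geq\|f\|_{1-r}$.

The exponents $1-r$ and $1-1/r$ are conjugate, so the reverse H\"older inequality gives
\[
\int_AP_{t_0}f\geq|A|^{1/(1-r)}\|f\|_{1-r}.
\]
Let $f$ tend to $1_B$ boundedly and almost everywhere.
\end{proof}

\begin{proof}[Proof for $p<\infty$]
Let $u$ be the uniform measure on $H$ and $\lambda=r\delta_1+(1-r)u$. The law $P$ of $(\psi_1,\psi_1\xi_1)$ has uniform marginals and gives each point mass at least $\eta=(1-r)/p^2$. Write $\KL$ for relative entropy and put $C=4/\eta^3$. We claim that any probability measures $a,b$ on $H$ have a coupling $Q$ with
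\begin{equation}\label{eqCoupling}
\KL(Q\|P)\leq C\bigl(\KL(a\|u)+\KL(b\|u)\bigr).
\end{equation}
Let $d=\|a-u\|_1+\|b-u\|_1$. Pinsker's inequality gives $d^2\leq4(\KL(a\|u)+\KL(b\|u))$. If $d\leq\eta$, then $Q=P+(a-u)\otimes u+u\otimes(b-u)$ is a coupling, and
\[
\KL(Q\|P)\leq\sum(Q-P)^2/P\leq d^2/\eta .
\]
If $d>\eta$, every coupling has $\KL(Q\|P)\leq\log(1/\eta)\leq d^2/\eta^3$. This proves the claim.

For nonempty $A$ and $B$, couple uniform random elements $x\in A$ and $y\in B$ one coordinate at a time. At step $j$, apply (\ref{eqCoupling}) to the law of $x_j$ given $x_1,\dots,x_{j-1}$ and the law of $y_j$ given $y_1,\dots,y_{j-1}$. By the chain rule, the resulting coupling $\widetilde Q$ satisfies
\[
\KL(\widetilde Q\|P^{n})\leq C\log\frac1{|A||B|}.
\]
It is supported on $A\times B$, so the left side is at least $-\log P^{n}(A\times B)$. Take $s=2C$.
\end{proof}

\section{Proof of Proposition \ref{propStrong}}\label{secProofStrong}

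\begin{proof}[Proof of Proposition \ref{propStrong}]
Take $\lambda$ and $s$ from Lemma \ref{lemReverse}. Bounded functions are dense in $L^2(\sigma)$, so there are $\delta>0$ and functions $u_1,\dots,u_k$, bounded by $1$, such that $W$ contains every $\varphi\in\mathcal B$ with $|\int u_i(\varphi-rh)\,d\sigma|<2\delta$ for all $i$. Choose $\eta>0$ with $3\eta<\delta$ and $k\eta/\delta^2<\varepsilon$.

Partition $\Gh$ into $n$ cells of measure at most $\eta$, and identify $H^n$ with the group of $H$-valued functions constant on the cells. We can choose the partition so that some $h'\in H^n$ has $\|h-h'\|_{L^1(\sigma)}<\eta$. By the Kronecker property and compactness of $H^n$, there is a Borel map $\theta:H^n\to G$ with finite range such that $\|e_{\theta(\psi)}-\psi\|_{L^1(\sigma)}<\eta$ for all $\psi$.

With $\psi,\xi$ as in Lemma \ref{lemReverse}, consider the random element
\[
N=\theta(\psi\xi h')-\theta(\psi).
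\]

\begin{claim}\label{claimNear}
$\mathbb P(e_N\notin W)<\varepsilon$.
\end{claim}

By the triangle inequality, $\|e_N-h\xi\|_{L^1(\sigma)}<3\eta<\delta$. So $e_N\notin W$ implies $|\int u_ih(\xi-r)\,d\sigma|\geq\delta$ for some $i$. By (\ref{eqChebyshev}) this has probability at most $k\eta/\delta^2$.

\begin{claim}\label{claimReturn}
$\mathbb E\,\mu(D\cap T^ND)\geq\mu(D)^s$ for every system and every $D$.
\end{claim}

For $x\in X$ let $A_x=\{\varphi\in H^n:x\in T^{\theta(\varphi)}D\}$, so that $\int|A_x|\,d\mu(x)=\mu(D)$. Lemma \ref{lemReverse} and Jensen's inequality give
\begin{align*}
\mathbb E\,\mu(D\cap T^ND)&=\int\mathbb P\bigl(\psi\in A_x,\ \psi\xi\in\overline{h'}A_x\bigr)\,d\mu(x)\\
&\geq\int|A_x|^s\,d\mu(x)\geq\mu(D)^s.
\end{align*}

Let $F$ be the finite set of values $g$ of $N$ with $e_g\in W$. By Claim \ref{claimNear}, $F$ is nonempty and the expectation in Claim \ref{claimReturn} is at most $\varepsilon+\max_{g\in F}\mu(D\cap T^gD)$. The proposition follows.
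\end{proof}

\section{Proof of Proposition \ref{propPositive}}\label{secProofPositive}

\begin{proof}[Proof of Proposition \ref{propPositive}]
Let $Z\subseteq\mathbb C^k$ be the closure of the set of points $(\hat\rho_1(g),\dots,\hat\rho_k(g))$ with $g\in R$. We must show that $Z$ meets $[0,1]^k$. Let $\mathcal M$ be the set of probability measures $\nu$ on $Z$ for which every monomial in the variables $z_j,\overline{z_j}$ has an integral with nonnegative real part. This set is weak$^*$ compact.

\begin{claim}\label{claimNonempty}
$\mathcal M$ is nonempty.
\end{claim}

Optimal recurrence and (\ref{eqArcsine}) give $\sup_{g\in R}\re\hat\rho(g)\geq0$ for every probability measure $\rho$, hence for every finite positive measure. The transforms of such measures are closed under sums, products and complex conjugation. Therefore $\max_Z\re Q\geq0$ for each polynomial $Q$ in the $z_j,\overline{z_j}$ with nonnegative coefficients.

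The convex cone of these functions $\re Q$ is thus disjoint from the open convex cone of strictly negative functions in $C(Z,\mathbb R)$. A functional separating the two cones is, after normalization, an element of $\mathcal M$.

\begin{claim}\label{claimModuli}
For some $\nu\in\mathcal M$, each $|z_j|$ is constant on the support of $\nu$.
\end{claim}

Let $\nu\in\mathcal M$ and let $M_j$ be the maximum of $|z_j|$ on its support. If $M_j=0$, then $|z_j|$ is already constant there. Otherwise the normalizations of $|z_j|^{2l}\nu$ belong to $\mathcal M$. Any limit point as $l\to\infty$ is supported in the part of the support of $\nu$ where $|z_j|=M_j$. Carry out this replacement for $j=1,\dots,k$ in turn.

Now fix $\nu$ as in Claim \ref{claimModuli}, with $|z_j|=M_j$ on its support. Let $J=\{j:M_j>0\}$, put $w_j=z_j/M_j$ for $j\in J$, and define
\[
\Phi=\prod_{j\in J}\frac{2+w_j+\overline{w_j}}4 .
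\]
On the support of $\nu$ we have $|w_j|=1$ and $0\leq\Phi\leq1$. There $\Phi^l$ is a trigonometric polynomial in the $w_j$ with nonnegative coefficients. Its constant term is $\bigl(4^{-l}\binom{2l}l\bigr)^{|J|}$. Since $\nu\in\mathcal M$, it follows that
\[
\int\Phi^l\,d\nu\geq(2l+1)^{-k}\qquad\text{for all }l .
\]
These integrals do not decay exponentially, so $\Phi=1$ at some point of the support. That point is $(M_1,\dots,M_k)\in Z\cap[0,1]^k$.
\end{proof}

\section{Torsion and the distribution of phases}\label{secPhases}

For $q\in\mathbb N$ let $\Gh[q]=\{\chi:\chi^q=1\}$. This group is dual to $G/qG$. We adopt the convention that $\infty$ divides $0$ and no other integer.

\begin{lemma}\label{lemDecompose}
Every continuous probability measure $\sigma$ on $\Gh$ is a sum of positive measures $\sigma_q$, $q\in\{2,3,\dots,\infty\}$, such that:
\begin{enumerate}
\item[(i)] if $q\nmid j$, the image of $\sigma_q$ under $\chi\mapsto\chi^j$ is continuous;
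\item[(ii)] if $\sigma_q\neq0$, then $\int_{\Lambda_q}\gamma(z\zeta)\,d\zeta\leq\kappa(G)$ whenever $|z|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $q$, let $C_q$ be the union of the countably many cosets of $\Gh[q]$ having positive measure. Then $C_1=\varnothing$. Let $\sigma_q$ be the restriction of $\sigma$ to $C_q\setminus\bigcup_{d<q}C_d$, and let $\sigma_\infty$ be its restriction to the complement of all the $C_d$. By construction, $\sigma_q$ vanishes on every coset of $\Gh[d]$ when $d<q$.

The nonempty fibers of $\chi\mapsto\chi^j$ are cosets of $\Gh[|j|]$, which proves (i) for $q=\infty$. For finite $q$, a nonempty intersection of such a fiber with a coset of $\Gh[q]$ is a coset of $\Gh[\gcd(j,q)]$. If $q\nmid j$, this is $\sigma_q$-null. As $\sigma_q$ is concentrated on countably many cosets of $\Gh[q]$, we get (i).

For $q=\infty$, the integral in (ii) is $1/\pi\leq\kappa(G)$. Suppose $q$ is finite and $\sigma_q\neq0$, and let $p$ be a prime factor of $q$. Some coset of $\Gh[q]$ has positive $\sigma_q$-measure while all cosets of $\Gh[q/p]$ are null, so $\Gh[q]/\Gh[q/p]$ is uncountable. The map $\chi\mapsto\chi^{q/p}$ embeds this quotient in $\Gh[p]$. Hence $G/pG$ is infinite, and $p\geq p(G)$. Since $\Lambda_q$ is a union of cosets of $\Lambda_p$, (\ref{eqKappa}) bounds the integral by $\kappa_p\leq\kappa(G)$.
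\end{proof}

\begin{proof}[Proof of Proposition \ref{propPhases}]
Choose a trigonometric polynomial $Q(z)=\sum_jc_jz^j$ with $|Q-\gamma|\leq\varepsilon/3$ on $\Lambda_\infty$. Decompose $\sigma$ as in Lemma \ref{lemDecompose}, and put
\[
Q_q(z)=\int_{\Lambda_q}Q(z\zeta)\,d\zeta=\sum_{q\mid j}c_jz^j .
\]
By (ii), $|Q_q|\leq\kappa(G)+\varepsilon/3$ on $\Lambda_\infty$ whenever $\sigma_q\neq0$. Writing $Q=Q_q+(Q-Q_q)$ in the integral against $\sigma_q$, we obtain, for all $m\in G$ and $|w|=1$,
\[
\int\gamma(wue_m)\,d\sigma\leq\kappa(G)+\frac{2\varepsilon}3+\mathcal E(m),
\]
where
\[
\mathcal E(m)=\sum_q\sum_{q\nmid j}|c_j|\Bigl|\int u^je_m^j\,d\sigma_q\Bigr| .
\]
Note that $\mathcal E(m)$ does not depend on $w$.

Each integral in $\mathcal E(m)$ is the transform at $m$ of the image of $u^j\sigma_q$ under $\chi\mapsto\chi^j$. That image is continuous, by (i). Wiener's lemma and the Cauchy--Schwarz inequality show that the averages of each term along a F{\o}lner sequence tend to $0$. The terms with a given $q$ total at most $\|\sigma_q\|\sum_j|c_j|$, which is summable in $q$. So the averages of $\mathcal E$ also tend to $0$, and $\mathcal E(m)<\varepsilon/3$ for infinitely many $m$.
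\end{proof}

\begin{thebibliography}{99}

\bibitem{Ackelsberg} E. M. Ackelsberg, \emph{Rigidity, weak mixing, and recurrence in abelian groups}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 1669--1705.

\bibitem{BD} V. Bergelson and T. Downarowicz, \emph{Large sets of integers and hierarchy of mixing properties of measure preserving systems}, Colloq. Math. \textbf{110} (2008), 117--150.

\bibitem{Borell} C. Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem{Chapman} J. Chapman, \emph{Sets of nice recurrence are partition regular}, arXiv:2608.20004.

\bibitem{Farhangi} S. Farhangi, \emph{Sharp $s$-nice recurrence without the van der Corput property}, arXiv:2611.28496.

\bibitem{FRM} S. Farhangi and S. Rodr\'iguez Mart\'in, \emph{Solutions to 6 problems in recurrence and van der Corput sets}, arXiv:2609.07506.

\bibitem{Forrest} A. H. Forrest, \emph{Recurrence in dynamical systems: a combinatorial approach}, Ph.D. thesis, The Ohio State University, 1990.

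\bibitem{Furstenberg} H. Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. \textbf{45} (1985), 117--168.

\bibitem{Glasner} E. Glasner, \emph{Ergodic theory via joinings}, American Mathematical Society, 2003.

\bibitem{Green} B. Green, \emph{Arithmetic progressions in sumsets}, Geom. Funct. Anal. \textbf{12} (2002), 584--597.

\bibitem{GriesmerRRPD} J. T. Griesmer, \emph{Recurrence, rigidity, and popular differences}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1509.03901.

\bibitem{GriesmerSingle} J. T. Griesmer, \emph{Single recurrence in abelian groups}, arXiv:1701.00465.

\bibitem{GriesmerBohr} J. T. Griesmer, \emph{Separating Bohr denseness from measurable recurrence}, Discrete Anal. (2021), Paper No. 9.

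\bibitem{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. \textbf{97} (1975), 1061--1083.

\bibitem{Katznelson} Y. Katznelson, \emph{Sequences of integers dense in the Bohr group}, Proc. Roy. Inst. Tech., Stockholm, 1973.

\bibitem{MOS} E. Mossel, K. Oleszkiewicz, and A. Sen, \emph{On reverse hypercontractivity}, Geom. Funct. Anal. \textbf{23} (2013), 1062--1097.

\bibitem{Rudin} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{Ruzsa} I. Z. Ruzsa, \emph{Arithmetic progressions in sumsets}, Acta Arith. \textbf{60} (1991), 191--202.

\bibitem{Saeki} S. Saeki, \emph{Bohr compactification and continuous measures}, Proc. Amer. Math. Soc. \textbf{80} (1980), 244--246.

\bibitem{Weissler} F. B. Weissler, \emph{Logarithmic Sobolev inequalities and hypercontractive estimates on the circle}, J. Funct. Anal. \textbf{37} (1980), 218--234.

\end{thebibliography}

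\end{document}
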